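\documentclass[a4paper,10pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}{Proposition}[section]
\newtheorem{lemma}{Lemma}[section]
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb R}
\newcommand{\E}{\mathbb E}
\newcommand{\Var}{\operatorname{Var}}
\newcommand{\one}{\mathbf 1}

\title{Random matching in 2D with exponent 2:\\ limit laws for densities on the whole plane}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We find the limit law of the quadratic matching cost of $N$ random points drawn from a density on the whole plane. For densities $e^{-V}$, with $V$ of order $|x|^\alpha$ and no symmetry assumed, the Gaussian exponent $\alpha=2$ is a transition point. If $\alpha\le2$ the cost satisfies a central limit theorem with an explicit variance, asymptotic to $8\log\log N$ for the standard Gaussian. If $\alpha>2$ the centred cost converges to a weighted sum of centred chi-square variables. For all these densities we also prove the formula for the mean cost proposed by Caglioti and Pieroni. For power-law tails that formula fails: the cost is not self-averaging, and after rescaling it converges to the cost of matching two Poisson processes.
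\end{abstract}

\tableofcontents

\section{Introduction}

Let $\mu=\rho\,dx$ be a probability measure on $\R^2$. Let $X_1,\dots,X_N,Y_1,\dots,Y_N$ be independent points with law $\mu$, and let $\mu_N,\nu_N$ be the two empirical measures. We study the bipartite and the semidiscrete costs
\[
C_N:=\min_{\sigma}\sum_{i=1}^N|X_i-Y_{\sigma(i)}|^2=N\,W_2^2(\mu_N,\nu_N),\qquad S_N:=N\,W_2^2(\mu_N,\mu),
\]
where $\sigma$ runs over permutations. We write $F_N$ for either of them, with $\kappa=2$ for $C_N$ and $\kappa=1$ for $S_N$.

For uniform points in a square, Ajtai, Koml\'os and Tusn\'ady \cite{AKT} showed that $\E F_N$ has order $\log N$. Caracciolo, Lucibello, Parisi and Sicuro \cite{CLPS} linearized the Monge--Amp\`ere equation and predicted $\E F_N\sim\frac{\kappa}{4\pi}\log N$. This was proved by Ambrosio, Stra and Trevisan \cite{AST}, and extended to nonconstant densities on bounded domains in \cite{BC,AGT}. The leading constant for other exponents was found recently, on the torus, in \cite{AGGT}.

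For Gaussian points, Ledoux \cite{Le} and Talagrand \cite{Ta} showed that the mean has order $(\log N)^2$. Caglioti and Pieroni \cite{CP} proved $\E C_N\sim\frac12(\log N)^2$. They proposed the formula
\begin{equation}\label{CPformula}
\E C_N\sim\frac1{2\pi}\int[\log(N\rho)]_+\,dx
\end{equation}
for other exponentially decaying densities, and left power-law tails open, without a conjecture. Rapidly decaying radial densities were then treated, for general exponents and dimensions, by Caglioti, Goldman, Pieroni and Trevisan \cite{CGPT}.

These results concern the mean. Less is known about the distribution of $F_N$, which is the null distribution of the Wasserstein goodness-of-fit and two-sample statistics. The central limit theorem of del Barrio and Loubes \cite{BL} degenerates when the two laws coincide. On the line, where the optimal matching is explicit, the limit laws and their dependence on the tails are known \cite{BGU,BF}. In higher dimension, Feng and Mordant \cite{FM} and Feng \cite{Fe} recently studied the fluctuations for uniform points on flat tori. To our knowledge, no limit law was known in the plane for a density with unbounded support, including the Gaussian.

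\subsection{Main results}

Let $\alpha>0$. We say that $\rho=e^{-V}$ satisfies $(H_\alpha)$ if $V$ is locally H\"older continuous, is $C^2$ in some region $|x|\ge r_0$, and there satisfies
\[
x\cdot\nabla V\ge c|x|^\alpha,\qquad|\nabla V|\le C|x|^{\alpha-1},\qquad|D^2V|\le C|x|^{\alpha-2}.
\]
Examples are the densities proportional to $e^{-|x|^\alpha}$, all nondegenerate Gaussians, and their convolutions with compactly supported measures. We set
\[
L:=-\Delta+\nabla V\cdot\nabla,\qquad\sigma_N^2:=\frac1\pi\int_{\{|x|>r_0,\ N\rho>1\}}\frac{dx}{|\nabla V|^2},
\]
where $L$ is the operator of the Dirichlet form $\int|\nabla u|^2d\mu$.

\begin{theorem}\label{fluct}
Assume $(H_\alpha)$.
\begin{enumerate}
\item[(i)] If $\alpha\le2$, then $\sigma_N\to\infty$, $\Var F_N\sim2\kappa^2\sigma_N^2$, and
\[
\frac{F_N-\E F_N}{\sqrt2\,\kappa\,\sigma_N}\Longrightarrow\mathcal N(0,1).
\]
\item[(ii)] If $\alpha>2$, then $L$ has discrete spectrum $0<\lambda_1\le\lambda_2\le\dots$ on mean-zero functions, and $\sum_j\lambda_j^{-2}<\infty$. Moreover $\Var F_N\to2\kappa^2\sum_j\lambda_j^{-2}$ and
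\[
F_N-\E F_N\Longrightarrow\kappa\sum_{j\ge1}\frac{\xi_j^2-1}{\lambda_j},
\]
where the $\xi_j$ are independent standard Gaussian variables.
\end{enumerate}
\end{theorem}

\begin{theorem}\label{mean}
Assume $(H_\alpha)$. Then $\E F_N\sim\frac\kappa{4\pi}\int[\log(N\rho)]_+\,dx$.
\end{theorem}

Compared with \cite{CP,CGPT}, the new feature of Theorem \ref{mean} is that it needs neither product structure nor symmetry. For the Gaussian with covariance matrix $\mathsf C$, the two theorems give
\[
\E C_N\sim\tfrac12\sqrt{\det\mathsf C}\,(\log N)^2,\qquad\frac{C_N-\E C_N}{\sqrt{8\det\mathsf C\,\log\log N}}\Longrightarrow\mathcal N(0,1).
\]
For $\rho\propto e^{-|x|^\alpha}$ with $\alpha<2$, they give
\[
\E C_N\sim\frac{\alpha}{4+2\alpha}(\log N)^{1+2/\alpha},\qquad\Var C_N\sim\frac{8}{\alpha^2(2-\alpha)}(\log N)^{4/\alpha-2}.
\]

We now turn to power-law tails. Let $\Sigma_\delta=[-\delta,\delta]^2$. For two configurations $X,Y$ with finitely many points outside $\Sigma_\delta$, set
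\[
b_\delta(X,Y)^2:=\min\Big\{\sum_{\text{matched pairs}}|x-y|^2+\sum_{\text{unmatched }z}\operatorname{dist}(z,\Sigma_\delta)^2\Big\},
\]
where the minimum is over partial matchings of $X$ with $Y$. This is a discrete version of the distance of Figalli and Gigli \cite{FG}. It increases as $\delta\downarrow0$.

\begin{theorem}\label{power}
Let $\rho$ be continuous and positive. Suppose that $|x|^\beta\rho(x)-w(x/|x|)\to0$ as $|x|\to\infty$, where $\beta>2$ and $w$ is continuous and positive. Let $\Pi,\Pi'$ be independent Poisson processes with intensity $w(x/|x|)|x|^{-\beta}$. Then $\mathcal C:=\lim_{\delta\downarrow0}b_\delta(\Pi,\Pi')^2$ is almost surely finite, is not constant, and
\[
N^{-2/(\beta-2)}\,C_N\Longrightarrow\mathcal C .
\]
If $\beta>4$, then $\E C_N\sim N^{2/(\beta-2)}\,\E\,\mathcal C$ with $0<\E\,\mathcal C<\infty$. If $\beta\le4$, then $\E C_N=\infty$.
\end{theorem}

Formula \eqref{CPformula} would give the smaller order $N^{2/\beta}$. Tails lying between our two classes, such as log-normal ones, are not covered here. Also, Theorem \ref{fluct} is centred at the exact mean, of which we compute only the leading term.

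The ansatz of \cite{CLPS} suggests that $F_N$ fluctuates like the quadratic form of $L^{-1}$. The difficulty is the precision required. In the Gaussian case the fluctuations have size $\sqrt{\log\log N}$, while the cost has size $(\log N)^2$, and the linearization is false near the edge of the sample. We therefore linearize the martingale increments of $F_N$, rather than $F_N$ itself. Their gradients are conditional expectations of displacements, and exchangeability lets us compute their slowly varying part with Taylor's formula. The rest is controlled by Poincar\'e inequalities, once we know that the optimal matching spends little near the edge.

Section \ref{tools} collects notation and tools, and Section \ref{secmean} proves Theorem \ref{mean}. Section \ref{secfluct} proves Theorem \ref{fluct}, and Section \ref{secpower} proves Theorem \ref{power}. Two analytic lemmas are proved in the Appendix.

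\section{Notation and auxiliary results}\label{tools}

We put $\nu=\nu_N$ in the bipartite case and $\nu=\mu$ in the semidiscrete case. We let $J$ be the optimal plan between $\mu_N$ and $\nu$, so that $F_N=N\int|x-y|^2dJ$, and we call the points of its support \emph{pairs}. The symbols $\langle\cdot,\cdot\rangle$ and $\|\cdot\|$ refer to $L^2(\mu)$. We fix a smooth $w_0\ge0$, supported in the unit ball, with $\int w_0\,d\mu=1$, and write $\bar u=\langle u,w_0\rangle$. The ball of radius $r$ centred at the origin is $B(r)$. We may take $r_0$ as large as we like.

Until Section \ref{secpower} we assume $(H_\alpha)$ and that $N$ is large. We set
\[
t:=\log N,\qquad R:=t^{1/\alpha},\qquad\ell(x):=(1+|x|^2)^{(1-\alpha)/2},\qquad\ell_N:=R/t .
\]
For $|x|\ge r_0$ we have $V\asymp|x|^\alpha$ and $\partial_rV\asymp|\nabla V|\asymp1/\ell$. Thus $\ell$ is the length over which the density changes by a constant factor. For large $v$ the set $\{V<v\}$ is star-shaped, and $|\{v<V\le v+1\}|\asymp v^{2/\alpha-1}$.

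Let $B_N=B(CR)$, with $C$ so large that $V\ge5t$ outside $B_N$. For every fixed $q$,
\begin{equation}\label{tail}
\E\Big(N\int_{B_N^c}|x|^q\,d(\mu_N+\nu)\Big)^2\le\frac1N .
\end{equation}
So pairs with an endpoint outside $B_N$ are negligible, even with polynomial weights.

Given a small $\eta>0$, the \emph{Whitney squares} are the maximal dyadic squares $W$ with side at most $\eta\min_W\ell$. They tile the plane, and their side is comparable to $\eta\ell$. For $v\in\R$ and $0\le\varepsilon\le\frac12$ we define the weight
\begin{equation}\label{zeta}
\zeta:=\exp\big(-\varepsilon[v-\max(V,v_0)]_+\big),\qquad v_0:=\max_{B(2r_0)}V .
\end{equation}
It satisfies $|\nabla\zeta|\le C\varepsilon\zeta/\ell$.

The first lemma is a weighted Poincar\'e inequality of Hardy type.

\begin{lemma}\label{hardy}
Let $\omega=\zeta$ or $\omega=\zeta\ell^2$, and let $\Omega\supset B(2r_0)$ be open and star-shaped about the origin. Then
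\[
\int_\Omega(u-\bar u)^2\,\frac{\omega}{\ell^2}\,d\mu\le C\int_\Omega|\nabla u|^2\,\omega\,d\mu ,
\]
with $C$ independent of $\Omega,v,\varepsilon$. The same holds for the densities of Theorem \ref{power}, with $\omega=1$ and $\ell=(1+|x|^2)^{1/2}$.
\end{lemma}

The second lemma concerns the Poisson equation.

\begin{lemma}\label{poisson}
Let $w$ be bounded and compactly supported, with $\int w\,d\mu=0$. There is a unique $h=Gw$ with $Lh=w$, $\|\nabla h\|<\infty$ and $\int h\,d\mu=0$. For some constants $q$ and $\gamma\in(0,1)$,
\begin{gather}
\|h\|\le C\|(\ell+\ell^2)w\|,\label{L2}\\
|h|+|\nabla h|+\one_{\{|x|\ge r_0+1\}}|D^2h|\le C\|w\|_{C^1}(1+|x|)^q,\label{C2}\\
\|h\|_{C^{1,\gamma}(B(r_0+3))}\le C\big(\|(\ell+\ell^2)w\|+\sup\nolimits_{B(r_0+4)}|w|\big).\label{core}
\end{gather}
\end{lemma}

The next observation says that a long displacement forces long displacements nearby. It underlies the $L^\infty$ estimates of \cite{GHO}.

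\begin{lemma}\label{mono}
Let $\Gamma\subset\R^2\times\R^2$ be monotone, that is, $(x-x')\cdot(y-y')\ge0$ for $(x,y),(x',y')\in\Gamma$. Let $(z,y)\in\Gamma$ and $D=|y-z|\ge4\lambda$. There is a ball of radius $\lambda/4$, centred at distance $\lambda$ from $z$, such that $|y'-x'|\ge D/4$ for all $(x',y')\in\Gamma$ with $x'$ in the ball.
\end{lemma}

\begin{proof}
Take the centre $z+\lambda(y-z)/D$. Then $|x'-z|\le\frac54\lambda$ and
\[
(y'-x')\cdot(x'-z)\ge(y-z)\cdot(x'-z)-|x'-z|^2\ge\tfrac34D\lambda-\tfrac{25}{16}\lambda^2\ge\tfrac{23}{64}D\lambda .\qedhere
\]
\end{proof}

We use three known results. The first is Peyre's inequality $W_2(\sigma,\mu)\le2\|\sigma-\mu\|_{\dot H^{-1}(\mu)}$ \cite{Pe}. The second is the bound $\E C_N\le2\E S_N$, valid for every law. The third is $\E S_N\sim\frac1{4\pi}\log N$ for the uniform law on the unit square. The last two are proved in \cite{AST}.

Our upper bounds come from a decomposition into cells, as in \cite{BC,AGT,CP}. For a set $U$ we write $\mu_U=\mu(\cdot\,|\,U)$, and we let $e_U(n)$ be the expected semidiscrete cost of $n$ points with law $\mu_U$.

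\begin{lemma}\label{cells}
Let $\Omega$ be as in Lemma \ref{hardy}, partitioned into finitely many cells $U$. Let $n_U$ be binomial with parameters $n$ and $\mu_\Omega(U)$. Then
\begin{equation}\label{sub}
e_\Omega(n)\le(1+\eta)\sum_U\E\,e_U(n_U)+\frac C\eta\sum_U\int\ell^2d\mu_U .
\end{equation}
For a Whitney square $W$ we have $e_W(n)\le C|W|\log(2+n)$. These two bounds hold for both classes of densities. Under $(H_\alpha)$, if $W$ does not meet $B(r_0)$, then also
\begin{equation}\label{sharpcell}
e_W(n)\le\frac{1+C\eta}{4\pi}|W|\log(2+n)+C_\eta|W| .
\end{equation}
\end{lemma}

\begin{proof}
Let $n_U$ count the sample points in $U$. We first transport the empirical measure, cell by cell, to $\sigma=\sum_U\frac{n_U}n\mu_U$. By Peyre's inequality and Lemma \ref{hardy},
\[
n\,\E W_2^2(\sigma,\mu_\Omega)\le Cn\,\E\int\ell^2\Big(\frac{d\sigma}{d\mu_\Omega}-1\Big)^2d\mu_\Omega\le C\sum_U\int\ell^2d\mu_U .
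\]
The triangle inequality gives \eqref{sub}.

Now rescale $W$ to the unit square, where the density is bounded above and below. Run the Neumann heat flow for time $1/n$ on $\mu_W$ and on the empirical measure. This moves each of them by $O(n^{-1/2})$ in $W_2$. The expected squared $\dot H^{-1}$ distance between the smoothed measures is $O(\log(2+n)/n)$, and Peyre's inequality gives the second bound. In the last case the logarithm of the rescaled density is $C\eta$-Lipschitz. So the Knothe map from the uniform law is $(1+C\eta)$-Lipschitz, and \eqref{sharpcell} follows from the result for the uniform square.
\end{proof}

\section{The mean cost}\label{secmean}

Let $m_N=\frac1{4\pi}\int[t-V]_+dx$, so that $m_N\asymp R^2t$.

\begin{proof}[Proof of Theorem \ref{mean}]
\emph{Upper bound.} Apply \eqref{sub} with $\Omega=\R^2$. The cells are the Whitney squares meeting $\{V\le5t\}$, together with the complement $O$ of their union. The cell $O$ contributes at most $CN\int_O|x|^2d\mu=o(1)$ to the first sum. The squares meeting $B(r_0)$ contribute $O(t)$, and the second sum is at most $C_\eta R^2$. On each square, $\log(N\mu(W))=t-V+O(\log t)$. By \eqref{sharpcell} and Jensen's inequality,
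\[
\E S_N\le(1+C\eta)m_N+C_\eta R^2\log t .
\]
We let $\eta\to0$ after $N\to\infty$, and use $\E C_N\le2\E S_N$.

\emph{Lower bound.} We use duality, as in \cite{AST}. For every compactly supported $h\in C^2$, the inequality $|x-y|^2\ge2\nabla h(x)\cdot(x-y)-|\nabla h(x)|^2$ and Taylor's formula give
\begin{equation}\label{dual}
(1+\|D^2h\|_\infty)F_N\ge2N\int h\,d(\mu_N-\nu)-N\int|\nabla h|^2d\mu_N .
\end{equation}
Consider the Whitney squares $W\subset\{V\le t-C\log t\}\setminus B(r_0)$. Let $a$ be the side of $W$, let $\rho_W$ be the density at its centre, and let $k_W=N\rho_Wa^2$. We take $C$ so large that $k_W\ge t^{20}$. Put $M=\sqrt{k_W}/t^3$ and
\[
\varphi_W(x)=\sum_{m\in\mathbb Z^2,\ 0<|m|\le M}\frac{e^{2\pi im\cdot x/a}}{4\pi^2|m|^2}.
\]
Then $\int_W\varphi_W^2\le C|W|$, and
\[
\varphi_W(0)=\int_W|\nabla\varphi_W|^2=\frac{\log M}{2\pi}+O(1)=\frac{t-V}{4\pi}+O(\log t)\quad\text{on }W.
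\]
Let $0\le\chi_W\le1$ be the rescaling to $W$ of a fixed smooth cutoff, equal to one on a fraction $1-\eta$ of the square. Define
\[
T(x,y)=\sum_W\rho_W^{-1}\chi_W(x)\chi_W(y)\varphi_W(x-y),\qquad h(x)=\int T(x,y)\,d(\mu_N-\nu)(y).
\]
By independence,
\[
N\,\E\int h\,d(\mu_N-\nu)=\kappa\int T(x,x)\,d\mu-\kappa\iint T\,d\mu\,d\mu\ge\kappa(1-C\eta)m_N-o(m_N).
\]
To estimate $\E|\nabla h(X_1)|^2$, we separate the contribution of $X_1$ to $h$ and use $|\nabla_xT|\le C_\eta M/(a\rho_W)$ on $W$. This gives
\[
N\,\E\int|\nabla h|^2d\mu_N\le\kappa\iint|\nabla_xT|^2d\mu\,d\mu+C_\eta\sum_W|W|\frac{M^2}{k_W}\le\kappa(1+C\eta)m_N+o(m_N).
\]
Finally, $D^2h(x)$ is a sum of independent centred terms. Their sizes and their total variance are at most $C_\eta M^2/k_W=C_\eta t^{-6}$. By Bernstein's inequality on a grid of $N^C$ points, $\|D^2h\|_\infty\le2/t$ outside an event of probability $e^{-ct^4}$. The right side of \eqref{dual} is always at most $N^C$ in absolute value. Taking expectations, we get $\E F_N\ge\kappa(1-C\eta)m_N-o(m_N)$.
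\end{proof}

We also need a rough bound on the second moment. List the random points as $Z_1,\dots,Z_{\kappa N}$, with the $X_i$ first. The cost is locally Lipschitz in these points. Keeping the plan fixed while moving a point gives an upper bound for the cost. Hence, almost everywhere,
\begin{equation}\label{grad}
\nabla_{X_i}F_N=2N\int_{\{x=X_i\}}(x-y)\,dJ,\qquad|\nabla_{X_i}F_N|^2\le4N\int_{\{x=X_i\}}|x-y|^2dJ,
\end{equation}
and symmetrically for $Y_i$. Tensorization of the variance and Lemma \ref{hardy}, with $\omega=\ell^2$, give $\Var F_N\le C\sum_i\E\,\ell(Z_i)^2|\nabla_iF_N|^2$. Together with \eqref{tail}, this yields
\begin{equation}\label{second}
\E F_N^2\le t^C .
\end{equation}

\section{The fluctuations}\label{secfluct}

Let $A$ be a large constant, to be fixed in Subsection \ref{linear}. We set $V_*=t-A\log t$ and call $\mathcal B=\{V\le V_*\}$ the \emph{bulk}. From now on $\zeta$ is the weight \eqref{zeta} with $v=V_*$. It equals one outside the bulk and decays exponentially towards the interior.

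\subsection{The cost near the edge}

The total cost has order $R^2t=\ell_N^2t^3$. We need to know that much less than $\ell_N^2t^2$ is spent near the edge. This does not follow from Theorem \ref{mean}, and we prove it by a Caccioppoli inequality for the Kantorovich potential.\begin{proposition}\label{edge}
There is $\varepsilon>0$ such that, for every sufficiently large fixed $A$ and all large $N$,
\[
\E\Big[N\int\zeta(x)\ell(x)^2|x-y|^2dJ\Big]\le\ell_N^4\,t^{5/4}.
\]
\end{proposition}

\begin{proof}
Put $\Lambda=\ell_N^2t^{6/5}$. We have $\zeta\le N^{-c}$ on $\{V\le t/2\}$, and $\ell\asymp\ell_N$ on the rest of $B_N$. By \eqref{tail} and \eqref{second}, it is enough to prove
\begin{equation}\label{goal}
N\int\zeta(x)|x-y|^2dJ\le C\Lambda
\end{equation}
with probability at least $1-t^{-p}$, where $p$ is a large constant independent of $A$.

\emph{Step 1: a good event.} Define
\[
k:=N\rho\,\ell^2,\qquad r:=\ell\,\frac{(\log k)^2}{\sqrt k},\qquad V_\dagger:=t+2\log\ell_N-\tfrac1{10}\log t .
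\]
Then $k\ge ct^{1/10}$ on $\{V\le V_\dagger+3\}$, and $N\mu(V>V_\dagger-2)\le Ct^{11/10}$. Summing over the layers $\{v<V\le v+1\}$, we find
\begin{equation}\label{data}
N\int_{\{V\le V_\dagger+1\}}\zeta r^2d\mu=\int_{\{V\le V_\dagger+1\}}\zeta(\log k)^4dx\le C_{\varepsilon,A}\frac{R^2}t(\log t)^5\le\Lambda .
\end{equation}
Fix $\eta$ so small that $V$ and $\log\ell$ oscillate by at most $1/10$ on each Whitney square. In each Whitney square $W$ meeting $\{V\le V_\dagger+2\}$, consider the dyadic subsquares $Q$, down to the first generation with side at most $\min_Wr/100$. We call the squares of that generation the \emph{finest} squares. For $p'$ large in terms of $p$, the following hold with probability at least $1-t^{-p}$.
\begin{enumerate}
\item[(a)] For all these $Q$, $|\mu_N(Q)-\mu(Q)|\le(\min_W\log k)\sqrt{\mu(Q)/N}$, and likewise for $\nu$.
\item[(b)] $F_N\le t^{p'}$, and $V\le t+p'\log t$ at all sample points.
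\item[(c)] $N(\mu_N+\nu)(V>V_\dagger-2)\le Ct^{11/10}$.
\end{enumerate}
Here (a) and (c) follow from Bernstein's inequality, and (b) from Markov's inequality. For (a), note that each $W$ contains at most $Ck$ squares $Q$, each failing with probability at most $2e^{-c(\log k)^2}$, and that there are at most $t^C$ squares $W$.

By (a), in the region $\{V\le V_\dagger+\frac32\}$ the measures $\mu_N$, $\nu$ and $\mu$ give comparable masses to the finest squares. The same is then true for balls with radius between $r/5$ and $\eta\ell$.

In the semidiscrete case, call a pair \emph{far} if $V(y)>t+p'\log t$. For $p'$ large, the far pairs have total mass less than $1/N$ and contribute at most $\Lambda$ to $F_N$.

\emph{Step 2: rough bounds on the potential.} Let $f,g$ be Kantorovich potentials, with $f(x)=\inf_{y\in\operatorname{supp}\nu}(|x-y|^2-g(y))$. The set $\Gamma=\{(x,y):f(x)+g(y)=|x-y|^2\}$ is monotone and contains all pairs. By (a), the region $\{V\le V_\dagger+1\}$ lies in the interior of the convex hull of the $X_i$. There $f$ is finite and semiconcave, every $z$ has some $y$ with $(z,y)\in\Gamma$, and $\nabla f(z)=2(z-y)$ almost everywhere.

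Choose $\lambda=t^{-C}$, independently of $A$, so that $\lambda\le t^{-1}\min(\ell_N^2/R,\ \min_{B_N}\ell)$. We claim that
\begin{equation}\label{deep}
(z,y)\in\Gamma\ \text{ with $z\in\mathcal B$ or $y\in\mathcal B$}\quad\Longrightarrow\quad|z-y|\le4\lambda .
\end{equation}
Otherwise, apply Lemma \ref{mono} to $\Gamma$ or to its inverse. All the mass in a ball of radius $\lambda/4$ near $\mathcal B$ is then moved by at least $\lambda$. This costs at least $ct^A\lambda^4$, which contradicts (b) when $A$ is large.

We normalize the potentials by $\bar f=0$. By \eqref{deep}, $|f|\le\ell_N^2$ on $\mathcal B$. Given a pair $(x,y)$, let $z,z'\in\mathcal B$ be nearest points to $x,y$, and take $(z,y_0)\in\Gamma$. Since $-g(y_0)\le f(z)$,
\[
|x-y|^2=f(x)+g(y)\le|x-y_0|^2+f(z)+|y-z'|^2-f(z').
\]
By (b) and \eqref{deep}, every pair that is not far therefore has $|x-y|\le C_A\ell_N\log t$. We apply Lemma \ref{mono} again, with $r(z)$ in place of $\lambda$. The ball it provides contains the first endpoint of a pair that is not far. This bounds $\nabla f$, and integrating along rays from $\mathcal B$ bounds $f$:
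\begin{equation}\label{rough}
|\nabla f|\le C_A\ell_N\log t,\qquad|f|\le C_A(\ell_N\log t)^2\qquad\text{on }\{V\le V_\dagger+1\}.
\end{equation}
By (c), the pairs with an endpoint in $\{V>V_\dagger-2\}$ contribute at most $2\Lambda$ to $F_N$.

\emph{Step 3: the cost controls the potential.} In the rest of the proof, constants $C$ do not depend on $\varepsilon$. Let $\mathcal D$ be the union of the Whitney squares meeting $\{V\le V_\dagger\}$. Write $u^*(z)$ for the essential supremum of $|u|$ on the ball of radius $r(z)$ about $z$. Set
\[
\mathcal E:=N\int_{\{x\in\mathcal D\}}\zeta(x)|x-y|^2dJ,\qquad\mathcal S:=N\int_{\mathcal D}\zeta\Big[\big((\nabla f)^*\big)^2+\frac{(f^*)^2}{\ell^2}\Big]d\mu .
\]
If $V(z)\le V_\dagger-1$, then Lemma \ref{mono} and (a) give
\[
\big((\nabla f)^*(z)\big)^2\le Cr(z)^2+\frac{C}{\rho(z)r(z)^2}\int_{\{|x-z|\le4r(z)\}}|x-y|^2dJ .
\]
We integrate this against $N\zeta\,d\mu$ and use \eqref{data}. In the layer $V_\dagger-1<V<V_\dagger+\frac12$ we use \eqref{rough} instead. We obtain
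\[
N\int_{\{V<V_\dagger+1/2\}}\zeta\big((\nabla f)^*\big)^2d\mu\le C(\mathcal E+\Lambda).
\]
Since $f^*\le|f|+r(\nabla f)^*$ and $r\le\ell$, Lemma \ref{hardy} on $\{V<V_\dagger+\frac12\}$ gives
\begin{equation}\label{Sbound}
\mathcal S\le C(\mathcal E+\Lambda).
\end{equation}

\emph{Step 4: the potential controls the cost.} Let $h=\zeta f\one_{\mathcal D}$. We compute $N\int h\,d(\mu_N-\nu)=N\int(h(x)-h(y))\,dJ$ in two ways.

By \eqref{rough} and (c), the pairs not contained in $\mathcal D\times\mathcal D$ contribute $O(\Lambda)$. For the other pairs we write
\[
h(x)-h(y)=\zeta(y)\big(f(x)-f(y)\big)+\big(\zeta(x)-\zeta(y)\big)f(x).
\]
Since $f(y)\le-g(y)$, we have $f(x)-f(y)\ge|x-y|^2$. If $\zeta(x)\ne\zeta(y)$, then one endpoint is in $\mathcal B$ and \eqref{deep} applies. So in all cases $\zeta(y)\ge\zeta(x)/2$ and $|\zeta(x)-\zeta(y)|\le C\varepsilon\zeta(x)|x-y|/\ell(x)$. Also $N\int_{\mathcal D}\zeta f^2\ell^{-2}d\mu_N\le C\mathcal S$, by (a) on the finest squares. Hence
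\begin{equation}\label{low}
N\int h\,d(\mu_N-\nu)\ge\tfrac12\mathcal E-C\Lambda-C\varepsilon\sqrt{\mathcal E\mathcal S}.
\end{equation}

For the upper bound, fix a Whitney square $W\subset\mathcal D$. Let $h_Q$ be the Lebesgue average of $h$ on $Q$, and let $\hat Q$ be the dyadic parent of $Q$. With $\sigma=\mu_N-\mu$,
\[
\int_Wh\,d\sigma=h_W\sigma(W)+\sum_{Q\ne W}(h_Q-h_{\hat Q})\sigma(Q)+\sum_{Q\text{ finest}}\int_Q(h-h_Q)\,d\sigma .
\]
The $L^1$ Poincar\'e inequality gives $|h_Q-h_{\hat Q}|\le C|Q|^{-1/2}\int_{\hat Q}|\nabla h|\,dx$. By (a), each generation therefore contributes at most $C\int_W\ell k^{-1/2}(\log k)|\nabla h|\,d\mu$, and there are at most $C\log k$ generations. On a finest square, $h$ oscillates by at most $Cr\zeta((\nabla f)^*+f^*/\ell)$. Altogether,
\[
\Big|\int_Wh\,d\sigma\Big|\le C\int_Wr\zeta\Big((\nabla f)^*+\frac{f^*}\ell\Big)d\mu ,
\]
and the same holds for $\nu-\mu$. Summing over $W$ and using \eqref{data}, we get $N\int h\,d(\mu_N-\nu)\le C\sqrt{\mathcal S\Lambda}$.

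Combining this with \eqref{Sbound} and \eqref{low},
\[
\mathcal E\le C\Lambda+C\sqrt{(\mathcal E+\Lambda)\Lambda}+C\varepsilon(\mathcal E+\Lambda).
\]
For $\varepsilon$ small this gives $\mathcal E\le C\Lambda$. With the last sentence of Step 2, \eqref{goal} follows.
\end{proof}

\subsection{Reduction to a quadratic form}\label{linear}

Fix $s=t^{-C}$ so small that $s^2\,\E F_N\to0$ and $s\le\ell/t$ on $B_N$. Let $Q_a$ be the squares of the grid $s\mathbb Z^2$ that meet $\mathcal B$, and let $z_a$ be their centres. There are at most $t^C$ of them, and $\mu(Q_a)\ge t^{A-C}/N$. In this subsection and in Subsection \ref{conv}, the exponents $C$ do not depend on $A$. We take $A$ so large that all the terms $t^{C-A}$ appearing there tend to zero.

Let $w_a\ge0$ be a fixed smooth bump, rescaled to $Q_a$ and normalized by $\int w_a\,d\mu=1$. Define
\[
h_a:=G(w_a-w_0),\qquad K(x,y):=\sum_a\big(\one_{Q_a}(x)-\mu(Q_a)\big)h_a(y).
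\]
The kernel $K$ has mean zero in each variable. By Lemma \ref{poisson}, the functions $H_a=\sqrt{\mu(Q_a)}\,h_a$ satisfy
\begin{equation}\label{Ha}
\begin{gathered}
\|H_a\|+\|H_a\|_{C^{1,\gamma}(B(r_0+3))}\le t^C,\\
|H_a|+|\nabla H_a|+\one_{\{|x|\ge r_0+1\}}|D^2H_a|\le b\,(1+|x|)^q,\qquad b^2=Nt^{C-A}.
\end{gathered}
\end{equation}
Put $\epsilon_i=1$ if $Z_i$ belongs to the first sample, and $\epsilon_i=-1$ otherwise. Set
\[
U_N:=\frac2N\sum_{1\le j<i\le\kappa N}\epsilon_i\epsilon_jK(Z_i,Z_j).
\]

\begin{proposition}\label{reduce}
We have $\E(F_N-\E F_N-U_N)^2\le C\ell_N^4t^{5/4}+o(1)$.
\end{proposition}

\begin{proof}
Let $\mathcal F_i$ be generated by $Z_1,\dots,Z_i$, and let $u_i(x)=\E[F_N\,|\,\mathcal F_{i-1},Z_i=x]$. Then $F_N-\E F_N=\sum_i\big(u_i(Z_i)-\int u_i\,d\mu\big)$, and $\nabla u_i(Z_i)=\E[\nabla_iF_N\,|\,\mathcal F_i]$. Put
\[
c_{ia}:=\frac{2\epsilon_i}N\sum_{j<i}\epsilon_jh_a(Z_j).
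\]
The $i$-th martingale increment of $U_N$ is $\sum_ac_{ia}\big(\one_{Q_a}(Z_i)-\mu(Q_a)\big)$. Martingale increments are orthogonal, and a variance is at most a second moment. So the quantity to be estimated is at most
\[
\sum_i\E\Big\|u_i-\bar u_i-\sum_ac_{ia}\one_{Q_a}\Big\|^2\le\mathrm I+2\,\mathrm{II}+2\,\mathrm{III},
\]
where
\begin{align*}
\mathrm I&=\sum_i\E\int_{(\bigcup_aQ_a)^c}(u_i-\bar u_i)^2d\mu,\\
\mathrm{II}&=\sum_{i,a}\E\int_{Q_a}\big(u_i-\langle u_i,w_a\rangle\big)^2d\mu,\\
\mathrm{III}&=\sum_{i,a}\mu(Q_a)\,\E\big(\langle u_i,w_a-w_0\rangle-c_{ia}\big)^2 .
\end{align*}

Outside the bulk $\zeta=1$. Lemma \ref{hardy} with $\omega=\zeta\ell^2$, followed by \eqref{grad} and Proposition \ref{edge}, gives
\[
\mathrm I\le C\sum_i\E\big[\zeta(Z_i)\ell(Z_i)^2|\nabla_iF_N|^2\big]\le C\ell_N^4t^{5/4}.
\]
For the second sample we have used the symmetry between the two samples. The Poincar\'e inequality on the squares $Q_a$ gives $\mathrm{II}\le Cs^2\,\E F_N=o(1)$.

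To estimate $\mathrm{III}$, fix $a$, write $H=H_a$, and let $\tau_j=\nabla H(Z_j)\cdot\nabla_jF_N$. Integration by parts gives
\[
\sqrt{\mu(Q_a)}\,\langle u_i,w_a-w_0\rangle=\int\nabla u_i\cdot\nabla H\,d\mu=\E[\tau_i\,|\,\mathcal F_{i-1}].
\]
Suppose first that $i\le N$. By symmetry, $\tau_i$ can be replaced in this conditional expectation by the average of $\tau_i,\dots,\tau_N$. We compare that average with the full average $\bar\tau=\frac1N\sum_{j\le N}\tau_j$. The variables $\tau_1,\dots,\tau_N$ are exchangeable, so with $m=N-i+1$,
\begin{equation}\label{sampling}
\E\Big(\frac1m\sum_{j=i}^N\tau_j-\bar\tau\Big)^2=\Big(\frac1m-\frac1N\Big)\big(\E\tau_1^2-\E\tau_1\tau_2\big)\le\frac{2\,\E\tau_1^2}m\le\frac{t^{C-A}}m .
\end{equation}
In the last step we used $\E\tau_1^2\le b^2t^C/N$, which follows from \eqref{Ha}, \eqref{grad} and \eqref{tail}.

The full average can be computed. By \eqref{grad}, $\bar\tau=2\int\nabla H(x)\cdot(x-y)\,dJ$. Considering separately $|x-y|\le1$ and $|x-y|>1$, we get from \eqref{Ha}
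\[
|H(x)-H(y)-\nabla H(x)\cdot(x-y)|\le t^C|x-y|^{1+\gamma}+Cb\,(1+|x|+|y|)^q|x-y|^2 .
\]
Hence H\"older's inequality, \eqref{second} and \eqref{tail} give
\begin{equation}\label{taylor}
\E\Big(\bar\tau-2\int H\,d(\mu_N-\nu)\Big)^2\le\frac{t^C}{N^{1+\gamma}}+\frac{t^{C-A}}N .
\end{equation}
Since $H$ has mean zero,
\[
\E\Big[2\int H\,d(\mu_N-\nu)\,\Big|\,\mathcal F_{i-1}\Big]=\sqrt{\mu(Q_a)}\,c_{ia}.
\]
For $i>N$ the argument is the same, with $Y_1,\dots,Y_N$ as the exchangeable block and with $\nu_N-\mu_N$ in place of $\mu_N-\nu$. Summing \eqref{sampling} and \eqref{taylor} over $i$ and $a$, we obtain $\mathrm{III}\le t^{C-A}+t^CN^{-\gamma}=o(1)$.
\end{proof}

The error in Proposition \ref{reduce} is negligible in all cases. If $\alpha<2$, then $\sigma_N^2\asymp R^2\ell_N^2=\ell_N^4t^2$, which tends to infinity. If $\alpha=2$, then $\sigma_N^2\asymp\log t$. If $\alpha\ge2$, then $\ell_N^4t^{5/4}\le t^{-3/4}$.

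\subsection{The kernel}

Far from the origin, $L$ is conjugate to a Laplacian with an almost constant mass. This gives the formula for $\sigma_N$. We write $\|K\|_{HS}$ for the norm of $K$ in $L^2(\mu\otimes\mu)$, and $\|K\|_{op}$ for its operator norm on $L^2(\mu)$.

\begin{proposition}\label{kernel}
If $\alpha\le2$, then $\|K\|_{HS}\sim\sigma_N$ and $\|K\|_{op}=o(\sigma_N)$. If $\alpha>2$, then $L^{-1}$ is a Hilbert--Schmidt operator on mean-zero functions, and $K$ converges to its kernel in $L^2(\mu\otimes\mu)$.
\end{proposition}

\begin{proof}
We first prove that
\begin{equation}\label{diag}
\rho(z_a)\|h_a\|^2=\frac{1+o(1)}{\pi|\nabla V(z_a)|^2}\qquad\text{as }|z_a|\to\infty\text{ and }N\to\infty .
\end{equation}
Write $z=z_a$ and $m=|\nabla V(z)|/2$, so that $m\asymp1/\ell(z)$. We have
\[
\rho^{1/2}L\rho^{-1/2}=-\Delta+P,\qquad P=\tfrac14|\nabla V|^2-\tfrac12\Delta V .
\]
The function $\phi=\sqrt{\rho(z)\rho}\,w_a$ is nonnegative, has integral $1+o(1)$, and is supported within distance $o(1/m)$ of $z$. Let $\psi=(-\Delta+m^2)^{-1}\phi$. By Plancherel's theorem,
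\[
\int\psi^2dx=(1+o(1))\int\frac{d\xi}{4\pi^2(|\xi|^2+m^2)^2}=\frac{1+o(1)}{4\pi m^2}.
\]
Put $M=(\log|z|)^2$. Let $\chi$ be a cutoff equal to one within distance $M/m$ of $z$, and to zero beyond distance $2M/m$. On its support, $(H_\alpha)$ gives $|P-m^2|\le CM|z|^{-\alpha}m^2$. Moreover $\psi$ and $\nabla\psi$ decay exponentially at rate $m$. Therefore
\[
(-\Delta+P)(\chi\psi)=\phi+e,\qquad\|e\|_{L^2(dx)}\le CM|z|^{-\alpha}m .
\]
Set $h^0=\chi\psi/\sqrt{\rho(z)\rho}$. Then $L(h_a-h^0)=-w_0-e/\sqrt{\rho(z)\rho}$, and \eqref{L2} gives
\[
\sqrt{\rho(z)}\,\Big\|h_a-h^0+\int h^0d\mu\Big\|\le C\sqrt{\rho(z)}+CM|z|^{-\alpha}(1+\ell(z))=o(\ell(z)).
\]
We also have $\sqrt{\rho(z)}\,|\int h^0d\mu|\le\|\psi\|_{L^2(dx)}\,\mu(\operatorname{supp}\chi)^{1/2}=o(\ell(z))$. Since $\rho(z)\|h^0\|^2=\int\chi^2\psi^2dx$, this proves \eqref{diag}.

Next let $z_a$ stay in a fixed ball. Let $v$ be bounded and compactly supported, with mean zero and $\|v\|\le1$. Then $\langle h_a,v\rangle=\langle w_a-w_0,Gv\rangle$. By \eqref{L2} and the symmetry of $G$, the function $Gv$ is bounded in $L^2_{loc}$ modulo constants. By interior regularity \cite[Theorem 8.24]{GT}, it is then locally H\"older continuous, uniformly in $v$. Such $v$ are dense in the unit ball of mean-zero functions, so $\|h_a\|$ is bounded. Moreover, let $a(x)$ be the index of the square containing $x$. As $N\to\infty$, $h_{a(x)}$ converges in $L^2(\mu)$ to the function $g_x$ representing the functional $v\mapsto Gv(x)-\langle Gv,w_0\rangle$.

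Suppose $\alpha>2$. We have shown that $\rho(x)\|h_{a(x)}\|^2\le C\ell(x)^2$, and $\ell^2$ is Lebesgue integrable. By dominated convergence, $\sum_a\one_{Q_a}(x)h_a(y)\to g_x(y)$ in $L^2(\mu\otimes\mu)$. Centring in $x$ turns the left side into $K$, and the right side into the kernel of $G=L^{-1}$.

Suppose $\alpha\le2$. The layer $\{V_*<V<t\}$ contributes $O(R^2\ell_N^2\log t/t)=o(\sigma_N^2)$ to the integral defining $\sigma_N^2$. Hence \eqref{diag} gives $\sum_a\mu(Q_a)\|h_a\|^2\sim\sigma_N^2$. For any numbers $v_a$, \eqref{L2} gives
\[
\Big\|\sum_av_ah_a\Big\|\le C(1+\ell_N^2)\Big(\sum_a\frac{v_a^2}{\mu(Q_a)}\Big)^{1/2},
\]
and $1+\ell_N^2=o(\sigma_N)$. This shows that $\|K\|_{op}=o(\sigma_N)$. Taking $v_a=\mu(Q_a)$, it also shows that the last term in
\[
\|K\|_{HS}^2=\sum_a\mu(Q_a)\|h_a\|^2-\Big\|\sum_a\mu(Q_a)h_a\Big\|^2
\]
is $o(\sigma_N^2)$.
\end{proof}

\subsection{Convergence in law}\label{conv}

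\begin{proof}[Proof of Theorem \ref{fluct}]
By Proposition \ref{reduce}, it is enough to prove both statements for $U_N$. The terms of $U_N$ are orthogonal, so $\E U_N^2=(2\kappa^2+o(1))\|K\|_{HS}^2$. The same formula holds for every kernel that is centred in both variables. Proposition \ref{kernel} therefore gives the asymptotics of the variance.

Let $\alpha>2$, and let $\phi_l$ be orthonormal eigenfunctions of $L$. By Proposition \ref{kernel} we may replace $K$ by the kernel of $L^{-1}$. We may then truncate this kernel to its first $n$ eigenfunctions. The resulting error is small in mean square for large $n$, uniformly in $N$. The truncated form is
\[
\sum_{l\le n}\frac1{\lambda_l}\Big[\Big(\frac1{\sqrt N}\sum_i\epsilon_i\phi_l(Z_i)\Big)^2-\frac1N\sum_i\phi_l(Z_i)^2\Big].
\]
It converges in law to $\kappa\sum_{l\le n}(\xi_l^2-1)/\lambda_l$. This proves (ii).

Let $\alpha\le2$. We use the martingale central limit theorem \cite[Section 3.2]{HH}. It requires that the sum of the conditional variances of the increments be asymptotic in probability to its mean. It also requires the Lindeberg condition, which we check with fourth moments.

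By \eqref{Ha}, treating $B_N$ and its complement separately, $\int H_a^4d\mu\le Nt^{C-A}$. Since $\mu(Q_a)\ge t^{A-C}/N$, it follows that
\begin{equation}\label{fourth}
\int\|K(\cdot,y)\|^4d\mu(y)+\int\|K(x,\cdot)\|^4d\mu(x)+\frac1N\iint K^4d\mu\,d\mu\le Nt^{C-A}.
\end{equation}
Put $M_i=\sum_{j<i}\epsilon_jK(\cdot,Z_j)$. The increments of $U_N$ are $\frac2N\epsilon_iM_i(Z_i)$, and their conditional variances are $4\|M_i\|^2/N^2$. Expanding the square,
\[
\Var\|M_i\|^2\le CN^2\|K\|_{op}^2\|K\|_{HS}^2+CN\int\|K(\cdot,y)\|^4d\mu(y)=o(N^2\sigma_N^4).
\]
So the sum of the conditional variances has standard deviation $o(\sigma_N^2)$. The sum of the fourth moments of the increments is at most
\[
\frac CN\int\|K(x,\cdot)\|^4d\mu(x)+\frac C{N^2}\iint K^4d\mu\,d\mu ,
\]
which tends to zero by \eqref{fourth}. This proves (i).
\end{proof}

\section{Power-law densities}\label{secpower}

Here the cost is carried by the few outermost points. The region near the origin acts as a reservoir, and the main task is to show that it does so at negligible cost.

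\begin{proof}[Proof of Theorem \ref{power}]
Put $a_N=N^{1/(\beta-2)}$, and let $X,Y$ be the two samples divided by $a_N$. For configurations of equal size, let $D$ denote the square root of the optimal matching cost. Then $C_N=a_N^2D(X,Y)^2$ and $b_\delta\le D$.

In the definition of $b_\delta$, the points of $\Sigma_\delta$ can be left unmatched without increasing the cost. Outside $\Sigma_\delta$, the rescaled samples converge in total variation to $\Pi,\Pi'$. Hence
\begin{equation}\label{bconv}
b_\delta(X,Y)\Longrightarrow b_\delta(\Pi,\Pi')\qquad\text{for each }\delta>0 .
\end{equation}

\emph{Step 1: the inner points.} Let $\varepsilon<\frac12$. Choose $r\in[\varepsilon,2\varepsilon)$ so that $ra_N$ is a power of $2$. Call a point \emph{inner} if it lies in $\Sigma_r$, and \emph{outer} otherwise. Let $n,n'$ be the numbers of outer points of $X,Y$. They are tight for fixed $\varepsilon$.

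We use Lemma \ref{cells} in the original coordinates, with $\ell=(1+|x|^2)^{1/2}$ and with $\Omega$ the square $a_N\Sigma_r$. This square is a union of Whitney squares, and there are boundedly many of each size. Those of side $a$ have $N\mu(W)\le C(a_N/a)^{\beta-2}$. Therefore two independent samples of any size $m\le N$ from the inner law satisfy
\begin{equation}\label{inner}
\E D^2\le Ca_N^{-2}\sum_{a\le Cra_N\text{ dyadic}}a^2\log\Big(2+\frac{a_N}a\Big)\le C\varepsilon^2\log\frac1\varepsilon .
\end{equation}

Match the first $N-\max(n,n')$ inner points of the two samples optimally, and the remaining points arbitrarily. Each remaining pair contains an outer point, so
\begin{equation}\label{UI}
D(X,Y)^2\le D_{\rm in}^2+C\sum_{z\text{ outer}}|z|^2,\qquad\E D_{\rm in}^2\le C\varepsilon^2\log\frac1\varepsilon .
\end{equation}
The sum is tight. Hence $D(X,Y)$ is tight, and $\mathcal C<\infty$ almost surely by \eqref{bconv}.

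\emph{Step 2: making the inner points coincide.} Extend the list of the $N-n$ inner points of $X$ to an infinite independent sequence with the inner law. Let $Y'$ consist of the outer points of $Y$ and of the first $N-n'$ terms of this sequence. By \eqref{inner}, $\E D(Y,Y')^2\le C\varepsilon^2\log(1/\varepsilon)$. By Minkowski's inequality,
\begin{equation}\label{tri}
D(X,Y)\le D(X,Y')+D(Y,Y'),\qquad b_\delta(X,Y')\le b_\delta(X,Y)+D(Y,Y').
\end{equation}
The configurations $X$ and $Y'$ share all their points except $m=\max(n,n')$ points each.

Let $\delta<\varepsilon$. Take an optimal partial matching for $b_\delta(X,Y')$ that leaves the points of $\Sigma_\delta$ unmatched. Identify the two copies of each shared point. The matching then becomes a union of disjoint paths and cycles, where an isolated point counts as a path.

In every component that contains only shared points, we instead match each point with its own copy, at no cost. Every other component is a path with a non-shared endpoint, and it has at most one unmatched copy. So we are left with unmatched points $x_1,\dots,x_e\in X$ and $y_1,\dots,y_e\in Y'$, where $e\le2m$.

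With probability tending to one, there are $e$ shared points $z_1,\dots,z_e$ in $\Sigma_\delta$. At this stage they are matched with their own copies. We replace each pair $(z_j,z_j)$ by the two pairs $(x_j,z_j)$ and $(z_j,y_j)$. The result is a perfect matching, and Minkowski's inequality gives
\[
D(X,Y')\le b_\delta(X,Y')+C\delta\sqrt m .
\]
Together with \eqref{tri}, with probability tending to one,
\[
0\le D(X,Y)-b_\delta(X,Y)\le2D(Y,Y')+C\delta\sqrt m .
\]
The right side is small in probability, uniformly for large $N$, if we choose first $\varepsilon$ and then $\delta$ small. By \eqref{bconv}, $D(X,Y)^2\Rightarrow\mathcal C$.

\emph{Step 3: the mean.} Considering the point farthest from the origin, we see that $\mathcal C\ge(\max_\Pi|z|-\max_{\Pi'}|z|)^2$. So $\mathcal C$ has unbounded support. In the same way $C_N\ge(\max_i|X_i|-\max_i|Y_i|)^2$, which has infinite mean when $\beta\le4$. When $\beta>4$ and $\varepsilon$ is fixed, the sum in \eqref{UI} is bounded in $L^p$ for some $p>1$. Since $\varepsilon$ is arbitrary, $D(X,Y)^2$ is uniformly integrable, and its mean converges to $\E\,\mathcal C$.
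\end{proof}

\section{Appendix}

\begin{proof}[Proof of Lemma \ref{hardy}]
Along a ray from the origin, put $m(r)=r\omega\rho$. For $r\ge r_0$, with $r_0$ large,
\[
\partial_r\log(m/\ell)\le\frac Cr-(1-\varepsilon)\partial_rV\le-\frac c\ell .
\]
For a power law the final bound also holds, once $\rho$ is replaced by the comparable function $(1+|x|^2)^{-\beta/2}$.

Suppose that $u$ vanishes on $B(r_0)$. We integrate by parts on the part of the ray inside $\Omega$. The outer boundary term has the favourable sign, so
\[
c\int u^2\frac m{\ell^2}\,dr\le-\int u^2\,\partial_r\Big(\frac m\ell\Big)dr\le2\int|u\,\partial_ru|\,\frac m\ell\,dr .
\]
The Cauchy--Schwarz inequality and an integration over rays give the claim for such $u$. In general, apply this to $\chi(u-\bar u)$, where $\chi$ vanishes on $B(r_0)$ and equals one outside $B(2r_0)$. The remaining terms are bounded by the Poincar\'e inequality on $B(2r_0)$, where $\omega\rho$ is comparable to a constant.
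\end{proof}

\begin{proof}[Proof of Lemma \ref{poisson}]
Lemma \ref{hardy} and the Lax--Milgram theorem give a solution $u$ with $\bar u=0$ and $\|u/\ell\|+\|\nabla u\|\le C\|\ell w\|$. It is unique up to constants. The equation reads $-\operatorname{div}(\rho\nabla u)=\rho w$, with $\rho$ locally H\"older continuous. So the interior $C^{1,\gamma}$ estimate \cite[Theorem 8.32]{GT} applies on fixed balls. In particular, $|u|\le C\|w\|_\infty$ on $B(r_0)$.

Outside $B(r_0)$ we have $L|x|^2=2x\cdot\nabla V-4\ge1$. Testing with $[\pm u-C\|w\|_\infty(1+|x|^2)]_+$ gives $|u|\le C\|w\|_\infty(1+|x|^2)$. The same bound holds for $h=u-\int u\,d\mu$. Interior estimates on balls of radius comparable to $\min(1,\ell)$ then give \eqref{C2}. They also show that $\nabla u$ grows at most polynomially when $w$ is only bounded.

If $\alpha\ge1$, then $\ell\le1$, and \eqref{L2} follows from the bound on $\|u/\ell\|$. If $\alpha<1$, we test the equation with $\ell^2u$ and get
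\[
\|\ell\nabla u\|^2\le\|u\|\,\|\ell^2w\|+2\|u\nabla\ell\|\,\|\ell\nabla u\| .
\]
Since $\nabla\ell\to0$ at infinity, $\|u\nabla\ell\|\le\delta\|u\|+C_\delta\|u/\ell\|$ for every $\delta>0$. Lemma \ref{hardy}, with $\omega=\ell^2$, gives $\|u\|\le C\|\ell\nabla u\|$. Taking $\delta$ small, we obtain \eqref{L2}, because $\|h\|\le\|u\|$. Finally, \eqref{core} follows from \eqref{L2} and the interior $C^{1,\gamma}$ estimate.
\end{proof}

\end{document}
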